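\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Betti numbers and Hilbert's tenth problem]{Betti numbers of smooth manifolds and Hilbert's tenth problem over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R20, 57R65, 11U05, 55P62.}
\keywords{Betti number, Pontrjagin number, the Hirzebruch signature formula, rational surgery, rational projective plane, Hilbert's tenth problem}

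\begin{abstract}
We prove that deciding whether a sequence of integers is the sequence of Betti numbers of a closed oriented smooth manifold is equivalent to Hilbert's tenth problem over $\Q$. In particular, to every integer polynomial we attach an explicit sequence which is realized by a manifold if and only if the polynomial has a rational zero. In the positive direction, we determine in every dimension which Betti numbers of a manifold with odd signature can vanish simultaneously. This solves the realization problem when the nonzero intermediate Betti numbers are large. We also solve it for all sequences in dimensions less than $36$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented smooth manifold of dimension $n\geq1$ and $b_i=\dim H^i(M;\Q)$. Poincar\'e duality gives
\begin{equation}\label{admissible}
b_0=b_n=1,\qquad b_i=b_{n-i},\qquad \text{$b_{n/2}$ is even if $n\equiv2\pmod 4$}.
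\end{equation}
We call a sequence $b=(b_0,\ldots,b_n)$ of nonnegative integers \emph{admissible} if it satisfies \eqref{admissible}, and \emph{realizable} if it consists of the Betti numbers of such an $M$. The following question goes back to Bassi (see \cite{Cr}).

\begin{question}\label{question}
Which admissible sequences are realizable?
\end{question}

Connected sums of products of two spheres realize every admissible sequence, except when $n=4k$ and $b_{2k}$ is odd. In that case the signature has to be odd, so some Pontrjagin numbers are nonzero. The Hirzebruch signature formula and the Hattori--Stong relations then restrict the other Betti numbers.

Earlier work has concentrated on the sequence whose only nonzero terms are $b_0=b_{2k}=b_{4k}=1$. A manifold realizing it is called a \emph{rational projective plane}. Its dimension is $4$, $8$ or of the form $8(2^a+2^{a'})$, by results of Hirzebruch (see \cite[\S7]{LL}) and of Fowler and Su (\cite{FS}). Using the rational surgery of Barge and Sullivan (\cite{Ba}, \cite{Sul}), Su constructed one in dimension $32$ (\cite{Su}). Kennard and Su showed that the dimensions up to $512$ which support one are $4,8,16,32,128$ and $256$, and reduced the existence in any given dimension to a quadratic congruence (\cite{KS}). Kreck and Zagier have also worked on these questions, but we are not aware of a published account. In their study of the Hattori--Stong theorem and the parity of the signature, Li and Lin recorded that a rational projective plane makes every admissible sequence of its dimension realizable. They left Question \ref{question} open in the other dimensions divisible by four (\cite[\S7]{LL}), and these are almost all of them.

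\emph{The first main result} (Theorem \ref{first}) gives a necessary condition and a sufficient condition for realizability, both in terms of binary expansions. The two conditions agree when the nonzero intermediate Betti numbers are large. \emph{The second main result} (Theorem \ref{second}) is an exact algebraic criterion which requires only the middle Betti number to be large.

These results, together with the case of rational projective planes, may suggest that Question \ref{question} has an answer in terms of inequalities and congruences. \emph{The third main result} (Theorem \ref{third}), which is the principal one, shows that the question contains every Diophantine equation over $\Q$. Recall that Hilbert's tenth problem over $\Q$ asks for an algorithm deciding whether an integer polynomial has a rational zero (see \cite{Po}). We prove that this problem and Question \ref{question} reduce to each other. The statement is in the spirit of the theorems of Mn\"ev and Sturmfels on point configurations (\cite{Mn}, \cite{Stu}). Here, however, the data consist only of the dimensions of some vector spaces, and the equations have to be forced on the manifold by the parity of its signature.

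Section \ref{results} contains the notation and the statements. In Section \ref{prelim} we describe the $L$-polynomials modulo $2$ and recall rational surgery. The three theorems are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}. Section \ref{remarks} treats low dimensions and ends with some remarks.

\section{Main results}\label{results}

\subsection{Background notation}
For an integer partition $\lambda=(\lambda_1,\lambda_2,\ldots)$, let $|\lambda|$ be the sum of its parts and $m_i(\lambda)$ the number of parts equal to $i$. The union $\mu\cup\nu$ is defined by $m_i(\mu\cup\nu)=m_i(\mu)+m_i(\nu)$, and $\mu$ is a \emph{subpartition} of $\lambda$ if $\lambda=\mu\cup\nu$ for some $\nu$. Let $h_j(\lambda)$ be the number of subpartitions $\mu$ of $\lambda$ with $|\mu|=j$. Thus
$$\sum_jh_j(\lambda)t^j=\prod_{i\geq1}\big(1+t^i+\cdots+t^{i\,m_i(\lambda)}\big),$$
and $h_j(\lambda)=0$ if $j$ is not an integer.

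Let $\wt(i)$ be the number of ones in the binary expansion of $i$, and put
$$e(i):=2^{\wt(i)-1}\qquad(i\geq1).$$

\begin{definition}
A partition $\lambda$ is a \emph{Wu partition} if $e(i)$ divides $m_i(\lambda)$ for every $i$.
\end{definition}

For instance, the Wu partitions of $7$ are $(3,3,1)$ and the partitions into powers of $2$. The name reflects the fact that the $L$-class reduces modulo $2$ to the square of the Wu class.

For a prime $\ell$, let $\Z_{(\ell)}$ be the ring of rational numbers with denominator prime to $\ell$, and $\nu_\ell$ the $\ell$-adic valuation. The units of $\Zt$ are called \emph{odd}. If $\varphi$ is a $\Q$-valued function on the partitions of $k$, we form the matrices
$$H_j(\varphi):=\big(\varphi(\mu\cup\nu)\big)_{|\mu|=j,\ |\nu|=k-j}\qquad(0\leq j\leq k).$$
Ranks are always taken over $\Q$.

Let $B_1=\frac16,B_2=\frac1{30},\ldots$ be the unsigned Bernoulli numbers. Put
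$$\sigma_k:=\frac{3-(-1)^k}{2}\cdot2^{2k+1}(2^{2k-1}-1)\cdot\operatorname{numerator}\Big(\frac{B_k}{4k}\Big).$$
For a partition $\lambda$ of $k$, let $g(\lambda)$ be the odd part of $\gcd\big(\sigma_k,\prod_i\sigma_{\lambda_i}\big)$.

\subsection{Main results}

\begin{theorem}\label{first}
Let $b=(b_0,\ldots,b_{4k})$ be admissible, with $k\geq2$ and $b_{2k}$ odd.
\begin{enumerate}
\item If $b$ is realizable, then there is a Wu partition $\lambda$ of $k$ such that $b_{4j}>0$ whenever $h_j(\lambda)>0$.
\item If there is a Wu partition $\lambda$ of $k$ such that
$$b_{4j}\geq h_j(\lambda)\quad(0\leq j\leq k)\qquad\text{and}\qquad b_{2k}\geq g(\lambda)+2h_{k/2}(\lambda),$$
then $b$ is realizable.
\end{enumerate}
\end{theorem}

\begin{remark}
If every nonzero $b_i$ with $0<i<4k$ exceeds $\sigma_k$, the condition in (1) implies the one in (2), and is therefore necessary and sufficient. If only $b_0$, $b_{2k}$ and $b_{4k}$ are nonzero, the partition in (1) is $(k)$ or $(k/2,k/2)$. This recovers the known restriction on the dimension of a rational projective plane.
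\end{remark}

Together with the known results on rational projective planes, the method gives a full answer in low dimensions.

\begin{corollary}\label{low}
An admissible sequence $(b_0,\ldots,b_n)$ with $n<36$ fails to be realizable exactly in the following cases:
\begin{enumerate}
\item $n=12$ or $20$, $b_{n/2}$ is odd, and $b_4=0$;
\item $n=24$, $b_{12}=1$, and $b_4=b_8=0$;
\item $n=28$, $b_{14}$ is odd, and $b_4b_{12}=0$.
\end{enumerate}
\end{corollary}

The next result closes the gap between the two parts of Theorem \ref{first} when the middle Betti number is large.

\begin{theorem}\label{second}
Let $b=(b_0,\ldots,b_{4k})$ be admissible, with $k\geq2$ and $b_{2k}$ odd. If $b$ is realizable, then there is a $\Zt$-valued function $\varphi$ on the partitions of $k$ such that
\begin{equation}\label{criterion}
\begin{cases}
\text{$\varphi(\lambda)$ is odd for some Wu partition $\lambda$},\\
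\text{$\rank H_j(\varphi)\leq b_{4j}$ for $0\leq j\leq k$}.
\end{cases}
\end{equation}
If $b_{2k}>\sigma_k$, the converse holds.
\end{theorem}

Our principal result says that arbitrary equations can be written in the form \eqref{criterion}.

\begin{theorem}\label{third}\mbox{}
\begin{enumerate}
\item There is an algorithm which assigns to every $f\in\Z[X_1,\ldots,X_m]$ an admissible sequence $b(f)$ such that $b(f)$ is realizable if and only if $f$ has a zero in $\Q^m$. In that case $b(f)$ is realized by a simply connected manifold.
\item There is an algorithm which assigns to every admissible sequence $b$ an integer polynomial $f_b$ such that $b$ is realizable if and only if $f_b$ has a rational zero.
\end{enumerate}
Consequently, the set of Betti sequences of closed connected oriented smooth manifolds is decidable if and only if Hilbert's tenth problem over $\Q$ is decidable.
\end{theorem}

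For example, for each positive integer $a$ one can write down a sequence which is realizable exactly when $a$ is the area of a right triangle with rational sides.

\section{Preliminaries}\label{prelim}

\subsection{The $L$-polynomials modulo $2$}
Let $R=\bigoplus_jR_j=\Zt[p_1,p_2,\ldots]$, graded by $\deg p_i=i$, and let $p=1+p_1+p_2+\cdots$. Let $L=1+L_1+L_2+\cdots$ be the multiplicative sequence of
$$\frac{\sqrt z}{\tanh\sqrt z}=1+\sum_{j\geq1}(-1)^{j-1}\frac{2^{2j}B_j}{(2j)!}z^j.$$
We have $\nu_2(B_j)=-1$ and $\nu_2((2j)!)=2j-\wt(j)$. So this series has coefficients in $\Zt$, and $L_j\in R_j$. Taking logarithms gives (\cite[\S1]{Hi}, \cite[\S19]{MS})
\begin{equation}\label{logL}
\log L(p)=\sum_{j\geq1}s_j\cdot(\log p)_j,\qquad s_j:=\frac{2^{2j}(2^{2j-1}-1)B_j}{(2j)!},
\end{equation}
where $(\cdot)_j$ denotes the component of degree $j$. As in \cite{FS} and \cite{LL}, the basic arithmetic fact is
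\begin{equation}\label{valuation}
\nu_2(s_j)=\wt(j)-1.
\end{equation}

We use Witt vector coordinates on $R$, a classical device for characteristic classes (cf. \cite{Hu}). The Artin--Hasse exponential
$$E(x):=\exp\Big(\sum_{i\geq0}\frac{x^{2^i}}{2^i}\Big)=1+x+\cdots$$
has coefficients in $\Zt$. Solving degree by degree, we find unique $x_d\in R_d$ with
$$p=\prod_{d\geq1}E(x_d),$$
and $x_d-p_d$ is a polynomial in $p_1,\ldots,p_{d-1}$. Hence $R=\Zt[x_1,x_2,\ldots]$, and the monomials $x_\lambda:=\prod_ix_{\lambda_i}$ with $|\lambda|=k$ form a basis of $R_k$.

From now on we identify a function $\varphi$ on the partitions of $k$ with the linear form $x_\lambda\mapsto\varphi(\lambda)$ on $R_k$. Then $H_j(\varphi)$ is the matrix of the pairing $(y,y')\mapsto\varphi(yy')$ on $R_j\times R_{k-j}$.

For a variable $x$ of degree $d$, put $G_d(x):=L(E(x))\in\Zt[[x]]$. Multiplicativity gives
\begin{equation}\label{product}
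L(p)=\prod_{d\geq1}G_d(x_d).
\end{equation}

\begin{lemma}\label{Gd}
Modulo $2$, the series $G_d(x)$ is a power series in $x^{e(d)}$, and it begins with $1+x^{e(d)}$.
\end{lemma}

\begin{proof}
By \eqref{logL}, $\log G_d(x)=\sum_is_{2^id}\,x^{2^i}/2^i$. Define $a_0,a_1,\ldots\in\Q$ recursively by
\begin{equation}\label{ghost}
s_{2^id}=\sum_{j=0}^i2^ja_j^{2^{i-j}}.
\end{equation}
Comparing logarithms, we get $G_d(x)=\prod_{j\geq0}E(a_jx^{2^j})$. Over each of the rings $\Zt$ and $\Q$, a series with constant term $1$ is uniquely a product $\prod_{i\geq1}E(c_ix^i)$. Therefore $a_j\in\Zt$.

Put $w=\wt(d)-1$ and take $i=w$ in \eqref{ghost}. The left side has valuation $w$ by \eqref{valuation}. On the right, the $j$-th term has valuation $j$ if $a_j$ is odd, and at least $j+2^{w-j}\geq w+1$ otherwise. It follows that $a_0,\ldots,a_{w-1}$ are even and $a_w$ is odd. So $G_d(x)\equiv\prod_{j\geq w}E(a_jx^{2^j})\pmod2$, which has the asserted form since $2^w=e(d)$.
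\end{proof}

\begin{lemma}\label{parity}
Let $\varphi:R_k\to\Zt$ be linear.
\begin{enumerate}
\item If $\varphi(L_k)$ is odd, then $\varphi(x_\lambda)$ is odd for some Wu partition $\lambda$.
\item If $\varphi(x_\lambda)$ is odd for some Wu partition $\lambda$, then $\varphi(\theta(L_k))$ is odd for some graded ring endomorphism $\theta$ of $R$. Moreover, $\rank H_j(\varphi\circ\theta)\leq\rank H_j(\varphi)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{product} and Lemma \ref{Gd}, $L_k$ is congruent modulo $2$ to a sum of monomials $x_\lambda$ indexed by Wu partitions. This proves (1).

For (2), write $m_d(\lambda)=q_d\,e(d)$. By Lemma \ref{Gd},
$$\Big(\prod_d\big(G_d(x_d)-1\big)^{q_d}\Big)_k\equiv x_\lambda\pmod2.$$
Expanding the product, we find integers $0\leq q'_d\leq q_d$ such that $\varphi$ is odd on $\big(\prod_dG_d(x_d)^{q'_d}\big)_k$. This element equals $\theta(L_k)$, where $\theta(p_j):=\big(\prod_dE(x_d)^{q'_d}\big)_j$. Finally, the pairing of $\varphi\circ\theta$ is the pullback of the pairing of $\varphi$ by $\theta$, so its rank is no larger.
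\end{proof}

\subsection{Pontrjagin numbers and rational surgery}
A closed oriented smooth $4k$-manifold defines a linear form $R_k\to\Zt$, by evaluating polynomials in its Pontrjagin classes on its fundamental class. These forms make up a finitely generated group $\Omega_k$, which is the lattice described by the Hattori--Stong relations. The value on $L_k$ is the signature. We need three classical facts.

\begin{enumerate}
\item[(F1)] Every linear form $R_k\to\Zt$ has a multiple by an odd integer which lies in $\Omega_k$. Indeed, in the basis of monomial symmetric functions, the Pontrjagin numbers of the manifolds $\prod_i\mathbb{C}P^{2\lambda_i}$ form a triangular integer matrix with odd diagonal entries $\prod_i(2\lambda_i+1)$ (\cite[\S16]{MS}).
\item[(F2)] A finite generating set of $\Omega_k$ can be computed from $k$. One may take the products of complex projective spaces and Milnor hypersurfaces of real dimension $4k$ (\cite[Chs. VII, IX]{St}).
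\item[(F3)] For each $k\geq1$ there is an almost parallelizable closed smooth $4k$-manifold $W_k$ of signature $\sigma_k$ (\cite[\S7]{KM}, with the order of the image of $J$ supplied by \cite{Qu}).
\end{enumerate}

Let $\omega_k\in\Omega_k$ be the form of $W_k$. As $p_j(W_k)=0$ for $0<j<k$, we have
\begin{equation}\label{omega}
\omega_k(L_k)=\sigma_k,\qquad H_j(\omega_k)=0\quad(0<j<k).
\end{equation}

Let $I_{a,a'}$ be the diagonal matrix with $a$ entries $1$ and $a'$ entries $-1$. We use the rational surgery theorem in the following form (\cite{Ba}, \cite[Thm 13.2]{Sul}; see also \cite{Su}).

\begin{theorem}[Barge, Sullivan]\label{BS}
Let $k\geq2$. Let $H^*$ be a finite-dimensional graded-commutative $\Q$-algebra with $H^0=\Q$ and $H^1=0$, which satisfies Poincar\'e duality with respect to an isomorphism $\int:H^{4k}\to\Q$. Let $\bar p_j\in H^{4j}$. Suppose that
\begin{enumerate}
\item the numbers $\int\prod_i\bar p_{\lambda_i}$, $|\lambda|=k$, are the Pontrjagin numbers of a closed oriented smooth manifold;
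\item the form $\int yy'$ on $H^{2k}$ is isomorphic over $\Q$ to some $I_{a,a'}$, with $a-a'=\int L_k(\bar p_1,\ldots,\bar p_k)\neq0$.
\end{enumerate}
Then $H^*$ is the rational cohomology ring of a simply connected closed smooth manifold.
\end{theorem}

\begin{proposition}\label{surgery}
Let $b=(b_0,\ldots,b_{4k})$ be admissible, with $k\geq2$ and $b_{2k}$ odd. Then $b$ is realizable if and only if there are $\varphi\in\Omega_k$ and integers $b^+,b^-\geq0$ such that
\begin{enumerate}
\item[(i)] $\rank H_j(\varphi)\leq b_{4j}$ for $0<j<k$;
\item[(ii)] $b^++b^-=b_{2k}$ and $b^+-b^-=\varphi(L_k)$;
\item[(iii)] if $k$ is even, $H_{k/2}(\varphi)=U^{T}I_{b^+,b^-}U$ for some rational matrix $U$.
\end{enumerate}
If moreover $b_1=0$, the manifold can be taken simply connected.
\end{proposition}

\begin{proof}
Let $M$ realize $b$ and let $\varphi$ be its form. The pairing on $R_j\times R_{k-j}$ factors through $H^{4j}(M;\Q)$ in the first variable, which gives (i). The intersection form of $M$ is unimodular, so it is isomorphic over $\Q$ to some $I_{b^+,b^-}$ (\cite[Ch. IV]{MH}). This gives (iii), and the signature theorem gives (ii).

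Conversely, assume (i)--(iii). Then $\varphi\neq0$, as $\varphi(L_k)$ is odd. Let $A_j$ be the quotient of $R_j\otimes\Q$ by the kernel of its pairing with $R_{k-j}$. Placing $A_j$ in degree $4j$, we get a Poincar\'e duality algebra $A=\bigoplus_{j=0}^kA_j$ with $\dim A_j=\rank H_j(\varphi)$.

Let $V$ be the quadratic space $I_{b^+,b^-}$ over $\Q$. If $k$ is odd, put $V'=V$. If $k$ is even, restrict $U$ to a complement of the kernel in $R_{k/2}\otimes\Q$. This embeds the nondegenerate space $A_{k/2}$ isometrically in $V$, and we let $V'$ be its orthogonal complement. Put $H^*=A\oplus V'$, with $V'$ in degree $2k$. The product of two elements of $V'$ is their inner product, viewed in $A_k\cong\Q$, and $A_jV'=0$ for $j>0$.

The algebra $H^*$, with $\int=\varphi$ and the images of the $p_j$, satisfies the hypotheses of Theorem \ref{BS}. The resulting manifold $M$ has $b_{2k}(M)=b_{2k}$ and $b_i(M)\leq b_i$ for all $i$. Now take the connected sum with $b_i-b_i(M)$ copies of $S^i\times S^{4k-i}$ for each $0<i<2k$.
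\end{proof}

\begin{remark}\label{room}
Suppose that $\varphi(L_k)$ is odd and
$$b_{2k}\geq|\varphi(L_k)|+2\rank H_{k/2}(\varphi),$$
where the last term is omitted for odd $k$. Then (ii) and (iii) can be satisfied. Indeed, (ii) determines integers $b^\pm\geq0$, and for even $k$ they are at least $r=\rank H_{k/2}(\varphi)$. A nondegenerate rational form $q$ of rank $r$ embeds in $q\oplus(-q)\cong I_{r,r}$.
\end{remark}

\section{Proof of Theorem \ref{first}}\label{proof1}

Let $M$ realize $b$ and let $\varphi$ be its form. The signature $\varphi(L_k)$ has the parity of $b_{2k}$. By Lemma \ref{parity}, $\varphi(x_\lambda)$ is odd for some Wu partition $\lambda$. For every subpartition $\mu$ of $\lambda$, the class $x_\mu(M)\in H^{4|\mu|}(M;\Q)$ divides $x_\lambda(M)$, and so it is nonzero. This proves (1).

For (2), consider the graded algebra
$$A:=\Q[x_1,x_2,\ldots]\big/\big(x_i^{m_i(\lambda)+1}:i\geq1\big).$$
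We have $\dim A_j=h_j(\lambda)$ and $A_k=\Q x_\lambda$. Let $P$ be the $\Q$-vector space $A_1\times\cdots\times A_k\times\Q$. A point $z=(\bar p_1,\ldots,\bar p_k,a)\in P$ defines a form $\Phi(z):R_k\to\Q$: substitute $\bar p_j$ for $p_j$ and multiply the coefficient of $x_\lambda$ by $a$. The map $\Phi$ is polynomial, and
\begin{equation}\label{rankPhi}
\rank H_j(\Phi(z))\leq h_j(\lambda)\qquad\text{for all $z\in P$}.
\end{equation}

We single out two points of $P$. Lemma \ref{parity}(2), applied to the form ``coefficient of $x_\lambda$'', gives a point $z'$ such that $\Phi(z')$ is $\Zt$-valued and $\Phi(z')(L_k)$ is odd. By (F1), $\Phi(z')\in\Omega_k\otimes\Zt$.

Next let $W=\prod_iW_{\lambda_i}$. Its total rational Pontrjagin class is $\prod_i(1+y_i)=\exp(\sum_iy_i)$, where $y_i\in H^{4\lambda_i}(W;\Q)$ and $y_i^2=0$. Sending $x_d$ to $\sum_{\lambda_i=d}y_i$ defines a ring homomorphism $A\to H^*(W;\Q)$ whose image contains this class. Hence the form of $W$ is $\Phi(z'')$ for some $z''\in P$. Thus $\Phi(z'')\in\Omega_k$ and $\Phi(z'')(L_k)=\prod_i\sigma_{\lambda_i}$.

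By weak approximation, choose $z\in P$ which is $2$-adically close to $z'$ and $\ell$-adically close to $z''$ for each odd prime $\ell$ dividing $\sigma_k$. If the approximation is close enough, then $\Phi(z)\in\Omega_k\otimes\Z_{(\ell)}$ for all primes $\ell\mid\sigma_k$. Moreover, $\Phi(z)(L_k)$ is then odd and has the same valuation as $\prod_i\sigma_{\lambda_i}$ at each odd $\ell\mid\sigma_k$. Multiplying $\Phi(z)$ by an integer prime to $\sigma_k$, we obtain $\psi\in\Omega_k$ with
$$\gcd\big(\psi(L_k),\sigma_k\big)=g(\lambda).$$
So some integer combination $\varphi$ of $\psi$ and $\omega_k$ has $\varphi(L_k)=g(\lambda)$. By \eqref{omega} and \eqref{rankPhi}, $\rank H_j(\varphi)\leq h_j(\lambda)$ for $0<j<k$. Proposition \ref{surgery} and Remark \ref{room} show that $b$ is realizable.\qed

\section{Proof of Theorem \ref{second}}\label{proof2}

The rank conditions for $j=0$ and $j=k$ always hold. If $b$ is realizable, then \eqref{criterion} follows from Proposition \ref{surgery} and Lemma \ref{parity}(1).

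Conversely, let $\varphi$ satisfy \eqref{criterion} and let $b_{2k}>\sigma_k$. We modify $\varphi$ in three steps, none of which increases the rank of $H_j(\varphi)$ for $0<j<k$. By Lemma \ref{parity}(2) we can make $\varphi(L_k)$ odd. By (F1), multiplication by an odd integer then brings $\varphi$ into $\Omega_k$. Finally, adding an integer multiple of $\omega_k$ gives $|\varphi(L_k)|\leq\sigma_k/2$, and $\varphi(L_k)$ stays odd because $\sigma_k$ is even.

An integer $j\leq k$ has at most $2^k$ partitions. So for any $\varphi$ and any $j$,
\begin{equation}\label{trivial}
\rank H_j(\varphi)\leq2^k\leq\sigma_k/4.
\end{equation}
Thus Remark \ref{room} applies, and $b$ is realizable by Proposition \ref{surgery}.\qed

\section{Proof of Theorem \ref{third}}\label{proof3}

The proof of part (1) passes through the following intermediate problem. A \emph{box} in $\Z^r$ is a product of $r$ nonempty finite intervals of integers.

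\begin{definition}
A \emph{box system} in $\Z^r$ is a finite list of triples $(I,J,q)$, where $I$ and $J$ are boxes and $q\in\Z_{\geq0}$. A \emph{solution} is a function $c:\Z^r\to\Zt$ such that $c(0)$ is odd and
$$\rank\big(c(u+v)\big)_{u\in I,\ v\in J}\leq q$$
for every triple in the list.
\end{definition}

\subsection{From polynomials to box systems}

\begin{proposition}\label{tobox}
Given $f\in\Z[X_1,\ldots,X_m]$, one can compute a box system which has a solution if and only if $f$ has a rational zero.
\end{proposition}

\begin{proof}
We begin with two standard reductions. Let $F(X_1,\ldots,X_m,Y)$ be the homogenization of $f$. Then $f$ has a rational zero if and only if
\begin{equation}\label{local}
F(X_1,\ldots,X_m,Y)=0,\qquad YY'=Z^2+7
\end{equation}
has a solution in $\Zt$. Indeed, the second equation forces $Y\neq0$. It can be solved for any given $Y\neq0$, because $-7$ is a square modulo every power of $2$.

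Introducing unknowns for intermediate results, we rewrite \eqref{local} as a system in unknowns $t_0,\ldots,t_s$. It consists of $t_0=1$ and of equations of the two types $t_a+t_{a'}=t_{a''}$ and $t_at_{a'}=t_{a''}$, where indices may coincide. To an equation of the first or second type we attach, respectively, the matrix
$$\begin{pmatrix}t_0&0&t_a\\0&t_0&t_{a'}\\t_0&t_0&t_{a''}\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}t_a&t_{a''}\\t_0&t_{a'}\end{pmatrix}.$$
Let $T$ be the block diagonal matrix with these blocks, and $l$ its size. Each entry of $T$ is $0$ or an unknown. The determinants of the blocks are the homogeneous polynomials $t_0^2(t_{a''}-t_a-t_{a'})$ and $t_at_{a'}-t_0t_{a''}$. So $f$ has a rational zero if and only if all blocks of $T$ are singular for some $t_0,\ldots,t_s\in\Zt$ with $t_0$ odd.

Let $r=s+4$, and denote the standard basis of $\Z^r$ by $\xi,\eta,\zeta,\varepsilon_0,\ldots,\varepsilon_s$. Let $Q$ be the box of points with $\zeta$-coordinate $0$ and all other coordinates in $[-l,l]$. Put
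$$v_{ij}:=i\xi+j\eta,\qquad\Pi_a:=\{v_{ij}+\varepsilon_a:1\leq i,j\leq l\},\qquad u_0:=v_{11}+\varepsilon_0.$$
The box system consists of the following triples:
\begin{enumerate}
\item[(a)] $(Q,Q,1)$;
\item[(b)] $(\Pi_a,\{0,\zeta\},1)$ for $0\leq a\leq s$;
\item[(c)] $(\{u_0-\zeta,u_0\},\{0,\zeta\},1)$;
\item[(d)] $(\{v_{ij},v_{ij}+\varepsilon_a\},\{0,\zeta\},1)$ if the entry $T_{ij}$ is the unknown $t_a$, and $(\{v_{ij}\},\{\zeta\},0)$ if it is $0$;
\item[(e)] $(\{i\xi+\zeta:i\in K\},\{j\eta:j\in K\},|K|-1)$ for the index interval $K$ of each block of $T$.
\end{enumerate}

Let $c$ be a solution. We may assume that $c(0)=1$. By (a), $c(u+v)=c(u)c(v)$ for $u,v\in Q$, and in particular $c(u)c(-u)=1$. So $c$ agrees on $Q$ with a homomorphism $\chi:\Z^r\to\Zt^\times$. Dividing $c$ by $\chi$ only rescales the rows and columns of our matrices. Hence we may assume that $c=1$ on $Q$.

Now (b) says that $c(u+\zeta)$ takes a constant value for $u\in\Pi_a$, and we give this value to $t_a$. Condition (c) reads $c(u_0-\zeta)\,t_0=1$, so $t_0$ is odd. Condition (d) says that $c(v_{ij}+\zeta)=T_{ij}$. Then (e) says that the blocks of $T$ are singular.

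Conversely, suppose that the blocks are singular for some $t_0,\ldots,t_s\in\Zt$ with $t_0$ odd. Rescale so that $t_0=1$. Put $c(u+\zeta)=t_a$ for $u\in\Pi_a$, put $c(v_{ij}+\zeta)=T_{ij}$ for $1\leq i,j\leq l$, and put $c=1$ elsewhere. Then (a)--(e) hold.
\end{proof}

\subsection{From box systems to Betti numbers}

\begin{proposition}\label{toBetti}
Given a box system, one can compute an admissible sequence $b$ with $b_1=0$ which is realizable if and only if the system has a solution. In that case it is realized by a simply connected manifold.
\end{proposition}

We shall let so many Betti numbers vanish that only one Wu partition remains available in \eqref{criterion}. Certain partitions near it will be indexed by points of $\Z^r$, and the values of $\varphi$ on them will play the role of $c$.

Choose $N\geq1$ such that all boxes of the system lie in $[-N,N]^r$. Only the values of $c$ on $C:=[-2N,2N]^r\cap\Z^r$ matter. Choose $w\geq2$ such that
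$$e:=2^{2w-1}>2N.$$

Consider the graph consisting of $r$ disjoint cycles of length four. Let $\mathcal E$ be its set of edges, and number its vertices $0,\ldots,4r-1$. Let $\partial:\Z^{\mathcal E}\to\Z^{4r}$ send an edge to the sum of its two endpoints. List the edges of each cycle in cyclic order, and define $\iota:\Z^r\to\Z^{\mathcal E}$ by
$$\iota(v)=(v_a,-v_a,v_a,-v_a)\quad\text{on the $a$-th cycle}.$$
Then $\iota$ is an isomorphism onto $\ker\partial$.

For $y\in\Z^{4r}$ put
$$\langle y\rangle:=\sum_{i=0}^{4r-1}y_i\sum_{j=0}^{w-1}(8e)^{wi+j}.$$
If $y\in[0,4e]^{4r}$, the digits of $\langle y\rangle$ in base $8e$ are the coordinates of $y$, each repeated $w$ times. Since $8e$ is a power of $2$,
\begin{equation}\label{digits}
\text{on $[0,4e]^{4r}$, the map $\langle\cdot\rangle$ is injective and }\wt\langle y\rangle=w\sum_i\wt(y_i).
\end{equation}
In particular, the integers $d_\gamma:=\langle\partial\gamma\rangle$ for $\gamma\in\mathcal E$ are distinct, and $e(d_\gamma)=e$.

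We identify $\alpha\in\Z_{\geq0}^{\mathcal E}$ with the partition having $\alpha_\gamma$ parts equal to $d_\gamma$ for each $\gamma$, and no other parts. Sums of vectors correspond to unions of partitions, and $|\alpha|=\langle\partial\alpha\rangle$. Put
$$\beta:=(e,\ldots,e)\in\Z^{\mathcal E},\qquad k:=|\beta|.$$
Then $\beta$ is a Wu partition of $k$, and the vectors $\beta+\iota(v)$ for $v\in C$ are distinct partitions of $k$. Let $D\subset\Z_{\geq0}^{\mathcal E}$ be the set of all their subpartitions, and put
$$S:=\{|\alpha|:\alpha\in D\}.$$
The set $S$ is invariant under $j\mapsto k-j$, and it contains $0$, $k/2$ and $k$. Since $\partial\beta=(2e,\ldots,2e)$ and $e+2N<2e$, we have
\begin{equation}\label{bounds}
\partial\alpha\in[0,2e]^{4r}\quad\text{and}\quad\alpha_\gamma<2e\qquad(\alpha\in D,\ \gamma\in\mathcal E).
\end{equation}

\begin{lemma}\label{unique}
Let $\lambda$ be a Wu partition of $k$ such that $|\mu|\in S$ for every subpartition $\mu$ of $\lambda$. Then $\lambda=\beta$.
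\end{lemma}

\begin{proof}
Let $j$ be a part of $\lambda$ and $\kappa$ its multiplicity, which is a positive multiple of $e(j)$. For $1\leq i\leq\kappa$, choose $\alpha^{(i)}\in D$ with $|\alpha^{(i)}|=ij$. Put $y=\partial\alpha^{(1)}$.

We claim that $\partial\alpha^{(i)}=iy$ for all these $i$. If this holds for $i-1$, then $iy\in[0,4e]^{4r}$ by \eqref{bounds}. As $\langle iy\rangle=ij=\langle\partial\alpha^{(i)}\rangle$, the claim for $i$ follows from \eqref{digits}. In particular $\kappa y\in[0,2e]^{4r}$, and hence $\kappa\leq2e$.

If $\alpha^{(1)}$ involved two different edges, then $y$ would have at least three nonzero coordinates. By \eqref{digits} this would give $\kappa\geq e(j)\geq2^{3w-1}=2^we>2e$, which is impossible. So $\alpha^{(1)}=a\gamma$ for an edge $\gamma$ and an integer $a\geq1$. Then $\wt(j)\geq2w$, and so $e$ divides $\kappa$.

The vector $\alpha^{(\kappa)}$ is nonnegative and $\partial\alpha^{(\kappa)}=\kappa a\,\partial\gamma$. Therefore $\alpha^{(\kappa)}=\kappa a\gamma$, and \eqref{bounds} gives $\kappa a<2e$. It follows that $a=1$ and $\kappa=e$. Thus every part of $\lambda$ is some $d_\gamma$ and has multiplicity $e$. Since $|\lambda|=|\beta|$, every $d_\gamma$ occurs.
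\end{proof}

\begin{lemma}\label{window}
For boxes $I,J\subset[-N,N]^r$ one can compute $\rho\in\Z^{\mathcal E}$ and $j=j(I,J)\in S\setminus\{0,k/2,k\}$ such that
$$\{\alpha\in D:|\alpha|=j\}=\rho+\iota(I),\qquad\{\alpha\in D:|\alpha|=k-j\}=\beta-\rho+\iota(J).$$
\end{lemma}

\begin{proof}
Write $I=\prod_a[u_a^-,u_a^+]$ and $J=\prod_a[v_a^-,v_a^+]$. On the $a$-th cycle put
$$\rho=(-u_a^-,\ u_a^+,\ e+v_a^-,\ e-v_a^+),$$
and let $j=\langle\partial\rho\rangle$. On this cycle we have
\begin{align*}
\rho+\iota(u)&=(u_a-u_a^-,\ u_a^+-u_a,\ e+v_a^-+u_a,\ e-v_a^+-u_a),\\
\beta-\rho+\iota(v)&=(e+u_a^-+v_a,\ e-u_a^+-v_a,\ v_a-v_a^-,\ v_a^+-v_a).
\end{align*}
Since $e>2N$, the first vector is nonnegative exactly when $u\in I$, and the second exactly when $v\in J$. For such $u$ and $v$ their sum is $\beta+\iota(u+v)$, with $u+v\in C$. So both belong to $D$, and they are partitions of $j$ and $k-j$ respectively. In particular $j\in S$ and $\partial\rho\in[0,2e]^{4r}$.

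Conversely, let $\alpha\in D$ with $|\alpha|=j$. By \eqref{digits} and \eqref{bounds}, $\partial\alpha=\partial\rho$. Hence $\alpha=\rho+\iota(u)$ for some $u$, and $u\in I$ because $\alpha$ is nonnegative. The argument for $k-j$ is the same.

Finally, $\partial\rho$ has a coordinate $u_a^+-u_a^-<e$ and a coordinate $2e+v_a^--v_a^+>e$. The numbers $0$, $k/2$ and $k$ are the values of $\langle\cdot\rangle$ on the constant vectors with entries $0$, $e$ and $2e$. By \eqref{digits}, $j$ is none of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{toBetti}]
Define $b=(b_0,\ldots,b_{4k})$ as follows. Put $b_0=b_{4k}=1$. For $j\in S\setminus\{0,k\}$, let $b_{4j}$ be the least of $\sigma_k+1$ and the numbers $q$ of those triples $(I,J,q)$ for which $j(I,J)\in\{j,k-j\}$. Let all other $b_i$ be zero. This sequence is admissible. By Lemma \ref{window}, $b_{2k}=\sigma_k+1$, which is odd. By Theorem \ref{second}, $b$ is realizable if and only if some $\varphi$ satisfies \eqref{criterion}. Since $b_1=0$, Proposition \ref{surgery} then provides a simply connected realization.

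Suppose that $\varphi$ satisfies \eqref{criterion}, with $\varphi(\lambda)$ odd for the Wu partition $\lambda$. For each subpartition $\mu$ of $\lambda$, the matrix $H_{|\mu|}(\varphi)$ is nonzero. So $b_{4|\mu|}>0$ and $|\mu|\in S$. Lemma \ref{unique} gives $\lambda=\beta$. Put
\begin{equation}\label{dictionary}
c(v)=\varphi\big(\beta+\iota(v)\big)\qquad(v\in C),
\end{equation}
and extend $c$ by zero. Then $c(0)$ is odd. Let $(I,J,q)$ be a triple of the system and $j=j(I,J)$. By Lemma \ref{window}, $(c(u+v))_{u\in I,v\in J}$ is the submatrix of $H_j(\varphi)$ with rows $\rho+\iota(I)$ and columns $\beta-\rho+\iota(J)$. Its rank is therefore at most $b_{4j}\leq q$, and $c$ is a solution.

Conversely, let $c$ be a solution. Define $\varphi$ by \eqref{dictionary} on the partitions $\beta+\iota(v)$ with $v\in C$, and by zero on all other partitions of $k$. Then $\varphi(\beta)$ is odd. The nonzero rows and columns of each $H_j(\varphi)$ are indexed by elements of $D$. Hence $H_j(\varphi)=0$ for $j\notin S$. If $j=j(I,J)$ for a triple $(I,J,q)$, Lemma \ref{window} shows that $H_j(\varphi)$ is the matrix $(c(u+v))_{u\in I,v\in J}$ with zero rows and columns added. So $H_j(\varphi)$ and its transpose $H_{k-j}(\varphi)$ have rank at most $q$. By \eqref{trivial}, all the ranks are less than $\sigma_k+1$. Thus \eqref{criterion} holds.
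\end{proof}

Propositions \ref{tobox} and \ref{toBetti} together prove Theorem \ref{third}(1).

\subsection{From Betti numbers to polynomials}
The next lemma is essentially due to J. Robinson (\cite{Ro}). We recall a proof to make its effectivity clear.

\begin{lemma}\label{Robinson}
Given a prime $\ell$, one can compute a system of polynomial equations with a parameter $x$ which, for $x\in\Q$, has a rational solution if and only if $x\in\Z_{(\ell)}$.
\end{lemma}

\begin{proof}
We have $x\in\Z_{(\ell)}$ if and only if the positive number $y=1+4\ell x^2$ is a square in $\Q_\ell$. Let $q$ be the norm form on the pure quaternions of the rational quaternion algebra ramified exactly at $\ell$ and $\infty$. By the Hasse--Minkowski theorem, a positive rational $z$ is a value of $q$ if and only if $-z$ is not a square in $\Q_\ell$. Choose finitely many positive integers $a$ such that the numbers $-a$ represent the nontrivial square classes of $\Q_\ell^\times$. Then $y$ is a square in $\Q_\ell$ if and only if every $ay$ is a value of $q$.
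\end{proof}

We now prove Theorem \ref{third}(2). Unless $n=4k$ with $k\geq2$ and $b_{2k}$ odd, the sequence $b$ is realized by a connected sum of $S^n$, products of spheres and copies of $\mathbb{C}P^2$. We then take $f_b=0$.

In the remaining case, compute generators $\varphi_1,\ldots,\varphi_l$ of $\Omega_k$ by (F2). We claim that $b$ is realizable if and only if conditions (i)--(iii) of Proposition \ref{surgery} can be satisfied by a form
\begin{equation}\label{semilocal}
\varphi=\sum_iz_i\varphi_i,\qquad z_i\in\Z_{(\ell)}\ \text{ for every prime $\ell\mid\sigma_k$}.
\end{equation}
The necessity is contained in that proposition. Given such a $\varphi$, choose an integer $a\equiv1\pmod{\sigma_k}$ with all $az_i\in\Z$. As $\varphi(L_k)$ is an integer by (ii), the form
$$\varphi':=a^2\varphi-\frac{(a^2-1)\,\varphi(L_k)}{\sigma_k}\,\omega_k$$
lies in $\Omega_k$. By \eqref{omega}, $\varphi'(L_k)=\varphi(L_k)$ and $H_j(\varphi')=a^2H_j(\varphi)$ for $0<j<k$. So $\varphi'$ satisfies (i)--(iii), with $aU$ in place of $U$. This proves the claim.

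For each of the finitely many pairs $(b^+,b^-)$, conditions (i)--(iii) are polynomial equations in the $z_i$ and the entries of $U$. By Lemma \ref{Robinson}, the conditions on the $z_i$ in \eqref{semilocal} are also expressed by polynomial equations, with additional rational unknowns. Take the sum of the squares of these equations for each pair, multiply over all pairs, and clear denominators. The result is the required polynomial $f_b$.\qed

\section{Low dimensions and further remarks}\label{remarks}

\begin{proof}[Proof of Corollary \ref{low}]
We may assume that $n=4k$ and $b_{2k}$ is odd. In dimensions $4$, $8$, $16$ and $32$ there is a rational projective plane (\cite{Su}), and its connected sums with products of spheres realize every such sequence. It remains to consider $k=3,5,6,7$. The odd parts of $\sigma_1,\ldots,\sigma_7$ are
$$1,\quad7,\quad31,\quad127,\quad7\cdot73,\quad23\cdot89\cdot691,\quad8191.$$

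Since $i\,e(i)$ is even for $i>1$, a Wu partition of an odd number has a part equal to $1$. A Wu partition of $7$ is $(3,3,1)$ or a refinement of $(4,2,1)$, so it also has a subpartition of $3$. By Theorem \ref{first}(1), the sequences listed for $k=3,5,7$ are not realizable. The other sequences in these dimensions are realizable by Theorem \ref{first}(2), applied to $(2,1)$, $(4,1)$ and $(3,3,1)$ respectively. In each case $g(\lambda)=1$ and all $h_j(\lambda)\leq1$.

Let $k=6$. Theorem \ref{first}(2) applies with $\lambda=(4,2)$ if $b_8>0$, and with $\lambda=(3,3)$ if $b_{12}\geq3$. So assume that $b_8=0$ and $b_{12}=1$. The conditions of Proposition \ref{surgery} involve only the $b_{4j}$ and $b_{2k}$. Hence, if $b_4=0$, realizability would give a rational projective plane of dimension $24$, and there is none (\cite{Su}).

Finally let $b_4>0$. By \eqref{logL}, the coefficients of $p_6$ and $p_3^2$ in $L_6$ are $s_6$ and $(s_3^2-s_6)/2$. By \eqref{valuation}, their $2$-adic valuations are $1$ and $0$. So there is a form $\psi:R_6\to\Zt$ with $\psi(p_3^2)=\psi(L_6)=1$ which vanishes on all monomials in the $p_i$ other than $p_6$ and $p_3^2$. The number $\gcd(\sigma_1\sigma_5,\sigma_6)$ is a power of $2$. By (F1), there is an integer $a$ congruent to $1$ modulo this number with $a\psi\in\Omega_6$. Adding to $a^2\psi$ an integer combination of the forms of $W_1\times W_5$ and $W_6$, we get $\varphi\in\Omega_6$ with $\varphi(L_6)=1$. Here $\rank H_1(\varphi)\leq1$ and $H_2(\varphi)=0$, while the nondegenerate part of $H_3(\varphi)$ is the rank one form $(a^2)$. Proposition \ref{surgery} applies with $(b^+,b^-)=(1,0)$.
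\end{proof}

\begin{remark}
The criterion \eqref{criterion} obeys no local-global principle. The polynomial $f=(X^2-2)(X^2-17)(X^2-34)$ has a zero in $\mathbb R$ and in every ring $\Z_\ell$ of $\ell$-adic integers. The construction of $\varphi$ from a solution of \eqref{local} works over each of these rings. It gives solutions of the rank conditions for $b(f)$ with $\varphi(\beta)=1$. Nevertheless $b(f)$ is not realizable, because $f$ has no rational zero.
\end{remark}

\begin{remark}
Lemma \ref{parity} is applied to manifolds through the integrality of their Pontrjagin numbers, so our obstructions concern smooth manifolds only. Also, the sequences $b(f)$ have a large middle Betti number. Our results do not determine whether rational projective planes exist in infinitely many dimensions.
\end{remark}

\begin{thebibliography}{Stu}

\bibitem[Ba]{Ba} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

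\bibitem[Cr]{Cr} R. N. Cruz, \emph{The Hopf invariant conjecture and the homology of manifolds}, research report 1999-71, Universidade Estadual de Campinas, 1999.

\bibitem[FS]{FS} J. Fowler and Z. Su, \emph{Smooth manifolds with prescribed rational cohomology ring}, Geom. Dedicata \textbf{182} (2016), 215--232.

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem[Hu]{Hu} D. Husemoller, \emph{The structure of the Hopf algebra $H_*(BU)$ over a $\Z_{(p)}$-algebra}, Amer. J. Math. \textbf{93} (1971), 329--349.

\bibitem[KS]{KS} L. Kennard and Z. Su, \emph{On dimensions supporting a rational projective plane}, J. Topol. Anal. \textbf{11} (2019), 535--555.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem[LL]{LL} P. Li and W. Lin, \emph{Explicit formulas for the Hattori-Stong theorem and applications}, arXiv preprint, 2024.

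\bibitem[MH]{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, \emph{Characteristic classes}, Princeton University Press, 1974.

\bibitem[Mn]{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[Po]{Po} B. Poonen, \emph{Undecidability in number theory}, Notices Amer. Math. Soc. \textbf{55} (2008), 344--350.

\bibitem[Qu]{Qu} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[Ro]{Ro} J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem[St]{St} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem[Stu]{Stu} B. Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987), 121--124.

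\bibitem[Su]{Su} Z. Su, \emph{Rational analogs of projective planes}, Algebr. Geom. Topol. \textbf{14} (2014), 421--438.

\bibitem[Sul]{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
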